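\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Polynomials defined by a recurrence]
{A sharp upper bound on orthogonal polynomials defined by a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p_n$ be orthonormal polynomials given by a three-term recurrence,
and let $\W$ be their weight. We show that the inequality
\begin{equation*}
\sqrt{(x-\delta_{-1})(\delta_1-x)}\;\W(x)\,\p_n^2(x)\le\frac{2}{\pi},
\qquad \delta_{-1}<x<\delta_1,
\end{equation*}
with explicit $\delta_{\pm1}$ and the best possible constant, follows in
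every degree from the shape of the recurrence coefficients. It holds under
a positivity condition in a half-plane, and for symmetric recurrences under
sign conditions on three successive differences. Two differences do not
suffice for this constant. They do imply equioscillation between absolute
constants, up to the extreme zeros, and a global bound of
Erd\'elyi--Magnus--Nevai type. One difference gives no uniform bound.
In particular, the parameter-free inequalities studied by Krasikov are not
special to hypergeometric functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, boldface marks polynomials orthonormal with respect to a
probability measure $\mu$, and $\W$ is the density of $\mu$.

By Szeg\H{o}'s theory \cite{szego}, for a smooth positive weight on $[-1,1]$
the interior peaks of $\sqrt{1-x^2}\,\W\p_n^2$ have heights tending to
$2/\pi$. For Legendre polynomials this limit is an upper bound in every
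degree \cite{lorch}. For large classes of exponential weights, Levin and
Lubinsky \cite{levlub} proved
\begin{equation}\label{plateau}
\sqrt{(x-\delta_{-1})(\delta_1-x)}\;\W(x)\,\p_n^2(x)\le K,
\end{equation}
where $\delta_{\pm1}$ approximate the extreme zeros and $K$ depends on the
weight.

Krasikov \cite{kras} obtained (\ref{plateau}) with $K=3/\sqrt5$ for Jacobi
polynomials with arbitrary $\alpha,\beta\ge0$. He deduced the conjecture of
Erd\'elyi, Magnus and Nevai \cite{emn} for most values of the parameters.
Bai and Li \cite{baili} have recently settled the remaining ones; see also
\cite{hs}. Krasikov expected the true constant to be asymptotically
$2/\pi$. He also raised a broader question: are inequalities whose
constants depend on no parameter an accident of hypergeometric functions,
or is there a general reason for them?

We look for the reason in the recurrence, which we write as
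\begin{equation}\label{rec}
x\,\p_j=a_{j+1}\p_{j+1}+(b_j+b_{j+1})\,\p_j+a_j\p_{j-1},\qquad j\ge0,
\end{equation}
with $\p_{-1}=0$, $\p_0=1$, $a_0=0$ and $a_j>0$ for $j\ge1$. Any diagonal
can be split in this way, and $b_0$ may be chosen freely. Put
$$
\delta_{\pm1}(j)=2b_j\pm2a_j,\qquad
I_j=(\delta_{-1}(j),\delta_1(j)),\qquad I=\bigcup_j I_j,
$$
$$
M_n(x)=\sqrt{(x-\delta_{-1}(n))(\delta_1(n)-x)}\;\W(x)\,\p_n^2(x),
\qquad x\in I_n .
$$

The known results on (\ref{rec}) are mostly asymptotic. They describe
$\p_n(x)$ for $x$ in a fixed compact set, both for convergent coefficients
\cite{mn,mnt,dn} and for unbounded ones \cite{ag,st}. Turning points have
been treated for coefficients that are smooth or have asymptotic expansions
\cite{gbv,ww}, and the weight near the end of its support has been studied
for monotone coefficients \cite{kls}. The error terms there depend on the
family. Our aim is to prove (\ref{plateau}) for each $n$, on the whole
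oscillatory interval, with a constant that depends on nothing.

\begin{theorem}\label{thsym}
Let $b_j=0$, and let the sequence $\log(a_{j+1}/a_j)$, $j\ge1$, be
nonnegative, nonincreasing and convex. Then there is an orthogonality
measure, absolutely continuous on $I$, such that for all $n\ge1$ and almost
all $x\in I_n$
\begin{equation}\label{eqsym}
\W(x)\,\p_n^2(x)\le\frac1\pi\left(\frac1{\sqrt{4a_n^2-x^2}}+
\frac1{\sqrt{4a_{n+1}^2-x^2}}\right).
\end{equation}
In particular, $M_n\le2/\pi$.
\end{theorem}

If the moment problem is determinate, for instance if $\sum1/a_j=\infty$,
this is of course the only orthogonality measure. In the remaining theorems
determinacy follows from the hypotheses, and symmetry is not assumed.

\begin{theorem}\label{than}
Fix $n\ge0$. Suppose that $\delta_{\pm1}(j)$, $j>n$, are values of functions
$\delta_{\pm1}(z)$ which are analytic for $\Re z>n+\hf$, real for real $z$,
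and satisfy there
$$
\Re\delta_{-1}(z)\le\gamma_{-1}<\gamma_1\le\Re\delta_1(z).
$$
Then $\mu$ is absolutely continuous on $(\gamma_{-1},\gamma_1)$, and almost
everywhere on this interval
\begin{equation}\label{eqan}
\sqrt{(x-\gamma_{-1})(\gamma_1-x)}\;\W(x)\,\p_n^2(x)\le\frac2\pi .
\end{equation}
In particular, if $\delta_1$ and $-\delta_{-1}$ have completely monotone
derivatives on $(0,\infty)$, then (\ref{eqan}) holds for every $n\ge0$ with
$\gamma_{\pm1}=\delta_{\pm1}(n+\hf)$.
\end{theorem}

If one gives up the exact constant, concavity is enough, and the estimate
becomes two-sided. From now on $C$ denotes positive absolute constants, not
always the same.

\begin{theorem}\label{thconc}
Let the sequences $\delta_1(j)$ and $-\delta_{-1}(j)$, $j\ge0$, be
nondecreasing and concave. Then $\mu$ is carried by $I$ and has a positive
continuous density there. For $n\ge1$ and $x=2b_n+2a_nt$, $|t|<1$,
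\begin{equation}\label{equp}
M_n(x)\le\min\left\{C,\ \frac2\pi+\frac{C}{n(1-t^2)^{3/2}}\right\}.
\end{equation}
The zeros of $\p_n$ lie in $I_n$, and between any two consecutive zeros
there is a point at which
\begin{equation}\label{eqlow}
M_n(x)\ge\max\left\{\frac1C,\ \frac2\pi-\frac{C}{n(1-t^2)^{3/2}}\right\}.
\end{equation}
Moreover, $\liminf_n\sup_{I_n}M_n\ge2/\pi$.
\end{theorem}

\begin{theorem}\label{thglob}
Under the hypotheses of Theorem \ref{thconc}, put
$d_n=a_n-a_{n-1}-|b_n-b_{n-1}|$. Then
$$
\sup_{x\in I}\W(x)\,\p_n^2(x)\le C\,a_n^{-2/3}d_n^{-1/3},
$$
provided $n\ge1$ and $n^3d_n\ge a_n$.
\end{theorem}

The sequences in Theorem \ref{thsym} are closed under products and positive
powers. They include $a_j=j^\nu$ for every $\nu>0$. They also include the
continuous $q$-ultraspherical polynomials with $|\beta|\le q<1$, for which
$$
\log 4a_j^2=-\sum_{k\ge1}k^{-1}(1-\beta^k)(1-\beta^kq^{-k})\,q^{kj}.
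$$
The last part of Theorem \ref{than} applies to $a_j=f(j)$,
$b_j=\lambda f(j)$ for any Bernstein function $f\not\equiv0$ and
$|\lambda|\le1$. It also applies to $a_j=\sqrt{j(j+\alpha)}$,
$b_j=\lambda(j+\alpha/2)$ with $\alpha\ge0$, that is, to Laguerre and
Meixner--Pollaczek polynomials, and to the associated polynomials of all
these families. Jacobi polynomials are discussed in Remark \ref{remjac}.

Chebyshev polynomials of the second kind give equality in (\ref{eqsym}) and
(\ref{eqan}). Hermite polynomials show that the order in Theorem
\ref{thglob} is attained. Remark \ref{remopt} shows that convexity cannot
be dropped from Theorem \ref{thsym}, nor concavity from Theorem
\ref{thconc}. For nonsymmetric recurrences we obtain the exact constant
only under analyticity, and we expect that less is needed.

\begin{conjecture}
There is an integer $k$ such that $M_n\le2/\pi$ for all $n\ge1$, whenever
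$(-1)^i\Delta^i\delta_1\le0$ and $(-1)^i\Delta^i\delta_{-1}\ge0$ for
$1\le i\le k$.
\end{conjecture}

Here is the plan of the proofs. No differential equation is available, so we
fix $x$ and let the degree vary. The weight is recovered at $j=\infty$ from
a Tur\'an form, as in \cite{mn,dn}. In Section \ref{secson} we construct a
Sonin function which is monotone in $j$. To first order in the increments
of $a_j$, the resulting inequality is the classical positivity of a cosine
series with convex coefficients \cite[Ch.~V]{zyg}. In Section \ref{secan}
the degree becomes a complex variable, and the constant $2/\pi$ comes from
adding two energy identities on a vertical line. Division of a solution by
$\sin\pi\zeta$, used there, is familiar from Green functions of
functional-difference operators \cite{tf}. The continuous prototypes of
these two sections are the bound
$\sqrt{x^2-\nu^2}\,(J_\nu^2+Y_\nu^2)\le2/\pi$ \cite[\S13.74]{watson} and
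Hartman's work on its monotonicity aspects \cite{hartman}. Section
\ref{secosc} treats concave coefficients by Pr\"ufer variables and summation
by parts. The theorems are deduced in the last section.

\section{Monotonicity of Sonin's function}\label{secson}

Fix a real $x$ and put
$$
c_j=\frac x2-b_j,\qquad A_j=a_j-c_j=\frac{\delta_1(j)-x}2,\qquad
B_j=a_j+c_j=\frac{x-\delta_{-1}(j)}2 .
$$
Replacing $x,b_j,\p_j$ by $-x,-b_j,(-1)^j\p_j$ interchanges $A_j$ and $B_j$.
We call this reflection. The recurrence says that the two expressions
\begin{equation}\label{flux}
J_j=c_j\p_j-a_j\p_{j-1}=a_{j+1}\p_{j+1}-c_{j+1}\p_j
\end{equation}
agree. Hence, for $j\ge1$,
\begin{equation}\label{mid}
J_j+J_{j-1}=B_j(\p_j-\p_{j-1}),\qquad J_j-J_{j-1}=-A_j(\p_j+\p_{j-1}).
\end{equation}
If $x\in I_j$, write $c_j=a_j\cos\theta_j$ with $0<\theta_j<\pi$, and
$Z_j=a_j\sin\theta_j=\sqrt{A_jB_j}$. Then
\begin{equation}\label{rot}
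J_j+iZ_j\p_j=e^{i\theta_j}(J_{j-1}+iZ_j\p_{j-1}).
\end{equation}
The Tur\'an form $E_j>0$ is defined by
\begin{equation}\label{tur}
Z_jE_j=J_j^2+Z_j^2\p_j^2=J_{j-1}^2+Z_j^2\p_{j-1}^2
=a_j^2\left(\p_j^2-2\cos\theta_j\,\p_j\p_{j-1}+\p_{j-1}^2\right).
\end{equation}
We write $E=\lim E_j$ when the limit exists.

Two known facts will be used. The first is the theorem of M\'at\'e and
Nevai \cite{mn,mnt,dn}. If $a_j\to a>0$, $b_j\to b$, and both sequences have
bounded variation, then $\mu$ is absolutely continuous on
$(2b-2a,2b+2a)$, and there
\begin{equation}\label{dens}
\W(x)=\frac1{\pi E(x)} .
\end{equation}
The second is the method of moments. If the coefficients of a sequence of
recurrences converge termwise to those of (\ref{rec}), then the corresponding
measures have a weakly convergent subsequence, and every weak limit is an
orthogonality measure for (\ref{rec}). By Carleman's criterion that measure
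is unique if $a_j=O(j)$.

Call a sequence $t_j$ \emph{regular} if $\Delta t_j=t_{j+1}-t_j$ is
nonnegative, nonincreasing and convex.

\begin{lemma}\label{lecomp}
If $t_j$ is regular, and $F'\ge0$, $F''\le0$, $F'''\ge0$ on an interval
containing its terms, then $F(t_j)$ is regular.
\end{lemma}

\begin{proof}
We have $\Delta F(t_j)=\Delta t_j\int_0^1F'((1-s)t_j+st_{j+1})\,ds$. The
argument of $F'$ is nondecreasing and concave in $j$. So the integral is
nonnegative, nonincreasing and convex in $j$. Sequences with these three
properties are closed under products.
\end{proof}

\begin{lemma}\label{leson}
Assume the hypotheses of Theorem \ref{thsym}, and let $a_j$ be eventually
constant. Then for $n\ge1$ and $x\in I_n$,
$$
\p_n^2\le\frac12\left(\frac1{Z_n}+\frac1{Z_{n+1}}\right)E .
$$
\end{lemma}

\begin{proof}
For $j\ge n$ put $\rho_j=1/Z_j$ and $R_j=(\rho_j+\rho_{j+1})/2$. For $j>n$
put
$$
v_j=\begin{pmatrix}\p_{j-1}\\ \p_j\end{pmatrix},\quad
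G_j=\begin{pmatrix}R_{j-1}&\rho_j\cos\theta_j\\
\rho_j\cos\theta_j&R_j\end{pmatrix},\quad
T_j=\begin{pmatrix}0&1\\-a_j/a_{j+1}&x/a_{j+1}\end{pmatrix},
$$
so that $v_{j+1}=T_jv_j$. Since $2a_j\cos\theta_j=x$, multiplication gives
\begin{equation}\label{defect}
T_jG_jT_j^{\top}=G_{j+1}+\frac{s_j}{2a_{j+1}^2}
\begin{pmatrix}0&0\\0&1\end{pmatrix},
\end{equation}
where
$$
s_j=a_j^2(\rho_{j-1}+\rho_j)-a_{j+1}^2(\rho_{j+1}+\rho_{j+2})
+x^2(\rho_{j+1}-\rho_j).
$$
Substitute $a_j^2=Z_j^2+x^2/4$ and put $\sigma_j=Z_j^2/(Z_{j-1}Z_{j+1})$.
Then
$$
s_j=-\frac{x^2}4\,\Delta^3\rho_{j-1}+Z_{j+1}(\sigma_j-1)-Z_j(\sigma_{j+1}-1).
$$
The sequence $\log a_j$ is regular, and $\log Z_j=F(\log a_j)$ with
$F'(t)=(1-x^2e^{-2t}/4)^{-1}$. By Lemma \ref{lecomp}, $\log Z_j$ is regular
for $j\ge n$. Thus $Z_{j+1}\ge Z_j$ and $\sigma_j\ge\sigma_{j+1}\ge1$. The
same lemma with $F(t)=-e^{-t}$ shows that $-\rho_j$ is regular, so
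$\Delta^3\rho_{j-1}\le0$. Therefore $s_j\ge0$.

For large $j$ the matrix $G_j$ is positive definite. By (\ref{defect}) and
downward induction this is true for all $j>n$. Define Sonin's function by
$$
S_j=v_j^{\top}G_j^{-1}v_j .
$$
Then $S_j=v_{j+1}^{\top}(T_jG_jT_j^{\top})^{-1}v_{j+1}\le S_{j+1}$, and
$S_j=E_j=E$ for large $j$ by (\ref{tur}). The Cauchy--Schwarz inequality now
gives $\p_n^2\le R_nS_{n+1}\le R_nE$.
\end{proof}

\section{Bounds from a half-plane}\label{secan}

The goal of this section is the following estimate.

\begin{lemma}\label{lean}
Let $\epsilon>0$, and let $A(\zeta)$, $B(\zeta)$ be power series in
$t=e^{-\epsilon\zeta}$ with real coefficients and radius of convergence
greater than $1$. Suppose that
$$
\Re A(\zeta)\ge A_*>0,\qquad \Re B(\zeta)\ge B_*>0\qquad(\Re\zeta\ge0).
$$
If $A_j=A(j-n-\hf)$ and $B_j=B(j-n-\hf)$ for $j>n$, then
$\sqrt{A_*B_*}\;\p_n^2\le E$.
\end{lemma}

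We first need an extremal property of functions in a strip. Call $U$
\emph{admissible} if it is real on the real axis, is analytic on
$|\Re\zeta|\le\hf$ except for a simple pole at $0$ with residue $1$, and
decays exponentially, uniformly in this strip, as $|\Im\zeta|\to\infty$.
Write $U_\pm(y)=U(iy\pm\hf)$ and
$$
\mathcal E(A,B;U)=\frac1{2\pi}\int_{-\infty}^\infty
\left(A(iy)\,|U_++U_-|^2+B(iy)\,|U_+-U_-|^2\right)dy .
$$

\begin{lemma}\label{lefour}
If $A,B$ are as in Lemma \ref{lean} and $U$ is admissible, then
$$
\Re\mathcal E(A,B;U)\ge4\sqrt{A_*B_*}\,\arctan\sqrt{B_*/A_*}\,.
$$
\end{lemma}

\begin{proof}
Let $S=U_++U_-$, $D=U_+-U_-$, and
$\hat F(k)=\frac1{2\pi}\int F(y)e^{iky}dy$. The residue theorem for
$U(\zeta)e^{k\zeta}$, with $k$ real, gives
$$
\sinh(k/2)\,\hat S(k)+\cosh(k/2)\,\hat D(k)=1 .
$$
By Plancherel's theorem and the Cauchy--Schwarz inequality,
$$
\Re\mathcal E\ge\int\left(A_*|\hat S|^2+B_*|\hat D|^2\right)dk\ge
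\int\frac{A_*B_*\,dk}{A_*\cosh^2(k/2)+B_*\sinh^2(k/2)} .
$$
The substitution $s=\tanh(k/2)$ evaluates the last integral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lean}]
Put $a=(A+B)/2$, $c=(B-A)/2$, and
$$
J_U(\zeta)=a(\zeta+\hf)U(\zeta+1)-c(\zeta+\hf)U(\zeta).
$$
By (\ref{flux}), the analytic form of the recurrence is
\begin{equation}\label{eqU}
J_U(\zeta)=c(\zeta-\hf)U(\zeta)-a(\zeta-\hf)U(\zeta-1),\qquad\Re\zeta\ge\hf .
\end{equation}

We begin by constructing a solution. Define $\theta\in(0,\pi)$ by
$\cos\theta=c(+\infty)/a(+\infty)$, and let $q=e^{-\epsilon}$. For
$\psi(\zeta)=e^{i\theta\zeta}F(e^{-\epsilon\zeta})$, equation (\ref{eqU})
solved for $\psi(\zeta-1)$ becomes
$$
F(t)=P_1(t)F(qt)+P_2(t)F(q^2t),\qquad
P_1(0)=1+e^{2i\theta},\quad P_2(0)=-e^{2i\theta}.
$$
As $a\ne0$ for $|t|\le1$, the functions $P_1,P_2$ are analytic on a disc
$|t|\le R$ with $R>q^{-1/2}$. Take $F_0=1$. The Taylor coefficient $F_k$ is
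then found from the earlier ones on dividing by
$(1-q^k)(1-e^{2i\theta}q^k)$, which is bounded away from zero. Cauchy's
estimates give $|F_k|R^k\le K\sum_{j<k}q^j|F_j|R^j$ with $K$ independent of
$k$. Hence $|F_k|R^k$ is bounded. So $\psi$ is analytic on
$\Re\zeta\ge-\hf$ and is $O(e^{-\theta\Im\zeta})$ there. A second solution
is $\tilde\psi(\zeta)=\overline{\psi(\bar\zeta)}$.

The Wronskian $m=\Im(\overline{\psi(k)}J_\psi(k))$ is the same for all
integers $k\ge0$. As $k\to\infty$ we have
$J_\psi(k)=iZ_\infty\psi(k)+o(1)$, where $Z_\infty=a(+\infty)\sin\theta$.
Thus $m=Z_\infty\lim|\psi(k)|^2>0$. In particular $\psi(0)\ne0$, and we
rescale $\psi$ so that $\psi(0)=1$. For some complex $\lambda$ we have
$\p_{n+k}=\Re(\lambda\psi(k))$, $k\ge0$, and then $E=|\lambda|^2m$ by
(\ref{tur}). Since $\p_n^2\le|\lambda|^2$, it remains to prove that
$m\ge\sqrt{A_*B_*}$.

Let $f=(\psi+\tilde\psi)/2$ and $g=(\psi-\tilde\psi)/(2i)$. Then $f(0)=1$,
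$g(0)=0$ and $J_g(0)=m$. Consider
$$
\Phi=\pi(f\cot\pi\zeta+g)=
\frac{\pi(\psi e^{-i\pi\zeta}+\tilde\psi e^{i\pi\zeta})}{2\sin\pi\zeta},
\qquad \Psi=\frac{\pi f}{\sin\pi\zeta} .
$$
For $\Re\zeta\ge-\hf$ and $|\Im\zeta|\ge1$ these are
$O(e^{-\theta|\Im\zeta|})$ and $O(e^{-(\pi-\theta)|\Im\zeta|})$
respectively. Both are admissible. The function $\Phi$ solves (\ref{eqU}).
The function $\Psi$ solves it with $-c$ in place of $c$, that is, with $A$
and $B$ interchanged.

Put $H(\zeta)=\Phi(-\zeta)J_\Phi(\zeta)$. With $a,c,A,B$ evaluated at $iy$,
the two expressions for $J_\Phi$ give
\begin{align*}
H(iy-\hf)-H(iy+\hf)
&=\overline{\Phi_+}\,(a\Phi_+-c\Phi_-)-\overline{\Phi_-}\,(c\Phi_+-a\Phi_-)\\
&=\hf\left(A|\Phi_++\Phi_-|^2+B|\Phi_+-\Phi_-|^2\right).
\end{align*}
Since $J_\Phi=\pi(J_f\cot\pi\zeta+J_g)$, the only pole of $H$ in the strip is
at $0$. Its residue is $-\chi-\pi m$, where $\chi$ is the derivative of
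$f(-\zeta)J_f(\zeta)$ at $0$. Integration over $y$ yields
$$
\mathcal E(A,B;\Phi)=-2\operatorname{Res}_0H=2\chi+2\pi m .
$$
For $\Psi$ the corresponding function $H$ is
$\pi^2f(-\zeta)J_f(\zeta)/\sin^2\pi\zeta$, so
$\mathcal E(B,A;\Psi)=-2\chi$. The unknown $\chi$ cancels in the sum. By
Lemma \ref{lefour},
$$
2\pi m\ge4\sqrt{A_*B_*}\left(\arctan\sqrt{B_*/A_*}+
\arctan\sqrt{A_*/B_*}\right)=2\pi\sqrt{A_*B_*}\,,
$$
as required.
\end{proof}

\section{Bounds in the oscillatory and transition regions}\label{secosc}

In this section we assume the hypotheses of Theorem \ref{thconc}. Thus
$A_j$, $B_j$ and $a_j$ are nondecreasing and concave. Write
$\nabla u_j=u_j-u_{j-1}$. Since $a_0=0$,
\begin{equation}\label{lin}
a_j/j\ \text{ is nonincreasing},\qquad \nabla A_j+\nabla B_j\le2a_j/j .
\end{equation}
For $x\in I_j$ put
$$
\tau_j=\max\left\{\frac{\nabla A_j}{A_j},\frac{\nabla B_j}{B_j}\right\},
\qquad \kappa_j=\frac{\tau_j}{\sin\theta_j}=\frac{a_j\tau_j}{Z_j},
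\qquad \phi_j=\arg(J_j+iZ_j\p_j).
$$
From (\ref{lin}) and $\min\{A_j,B_j\}\ge Z_j^2/(2a_j)$ we get
\begin{equation}\label{kap}
\kappa_j\le\frac4{j\sin^3\theta_j} .
\end{equation}
In the step from $j$ to $j+1$, each of $A,B,a,Z$ grows by a factor at most
$1+\tau_j$. Therefore
\begin{equation}\label{tau}
\tau_{j+1}\le\frac{\tau_j}{1+\tau_j}<1,\qquad
a_{j+1}\tau_{j+1}\le a_j\tau_j,\qquad \kappa_{j+1}\le\kappa_j .
\end{equation}
It follows that $\kappa_j\to0$. This is clear if $Z_j\to\infty$; otherwise
$a_j$ is bounded, while $\tau_j\to0$. By Dini's theorem the convergence is
locally uniform on $I$. Finally, (\ref{tur}) gives
\begin{equation}\label{mono}
Z_{j+1}E_{j+1}-Z_jE_j=(Z_{j+1}^2-Z_j^2)\,\p_j^2\ge0 .
\end{equation}

\begin{lemma}\label{lewkb}
If $x\in I_n$ and $N>n$, then
$|\log(E_N/E_n)|\le C(\kappa_n+\kappa_n^2)$. Consequently $E_j$ converges
locally uniformly on $I$ to a positive continuous function $E$.
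\end{lemma}

\begin{proof}
For $j\ge n$ put $g_j=\hf\log(Z_{j+1}/Z_j)$. This sequence is nonincreasing,
because $\log A_j$ and $\log B_j$ are concave, and $0\le g_j\le\tau_j/2$.
For $j>n$ we have $Z_{j+1}\le2Z_j$, so $g_j/Z_j\le1/Z_j-1/Z_{j+1}$. Hence
(\ref{tau}) gives
\begin{equation}\label{sum}
\sum_{j\ge n}g_j^2\le\sum_{j\ge n}g_j\kappa_j\le\kappa_n^2+\kappa_n .
\end{equation}

Let $\xi_j=Z_j^{-1/2}(J_j+iZ_j\p_j)=\sqrt{E_j}\,e^{i\phi_j}$. By
(\ref{rot}), $\xi_{j+1}$ is obtained by multiplying the real part of $\xi_j$
by $e^{-g_j}$ and its imaginary part by $e^{g_j}$, and then rotating by
$\theta_{j+1}$. So, with absolute implied constants,
\begin{equation}\label{step}
\log\frac{E_{j+1}}{E_j}=
\log\left(e^{-2g_j}\cos^2\phi_j+e^{2g_j}\sin^2\phi_j\right)
=-2g_j\cos2\phi_j+O(g_j^2),
\end{equation}
and the numbers $z_j=e^{2i(\phi_j-\theta_j)}$ satisfy
$z_{j+1}=e^{2i\phi_j}+O(g_j)$. It follows that
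$$
g_je^{2i\phi_j}=h_j(z_{j+1}-z_j)+O(g_j\kappa_j),\qquad
h_j=\frac{g_j}{1-e^{-2i\theta_j}}
=\frac{g_j}2-\frac{ig_j}4\left(\lambda_j-\frac1{\lambda_j}\right),
$$
where $\lambda_j=\sqrt{B_j/A_j}$ and $|h_j|\le\kappa_j$.

Now $0\le g_j\lambda_j^{\pm1}\le\kappa_j$ and
$|\log(\lambda_{j+1}/\lambda_j)|\le2g_j$. As $g_{j+1}\le g_j$, each of the
sequences $g_j\lambda_j^{\pm1}$ increases by at most $2g_j\kappa_{j+1}$ in
the step from $j$ to $j+1$. The total variation of a nonnegative sequence is
at most its first term plus twice the sum of its increases. So the total
variation of $h_j$ is at most $C(\kappa_n+\kappa_n^2)$. Summation by parts,
together with (\ref{sum}) and (\ref{step}), proves the lemma.
\end{proof}

Lemma \ref{lewkb} loses its force near the ends of $I_n$. The next lemma
holds there too.

\begin{lemma}\label{leup}
If $x\in I_n$, then $Z_n\p_n^2\le CE$.
\end{lemma}

\begin{proof}
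Let $k$ be the least index greater than $n$ with $\kappa_k\le1$. Then
$E_k\le CE$ and $Z_k\p_{k-1}^2\le E_k$. Let $n<j<k$. By (\ref{flux}) and
(\ref{mono}),
$$
|\p_{j-1}|\le|\p_j|+|J_j|/a_j\le|\p_j|+\sqrt{Z_kE_k}/a_j .
$$
By (\ref{tau}) and the choice of $k$,
$a_j\tau_j\ge a_{k-1}\tau_{k-1}>Z_{k-1}\ge Z_k/2$. Also
$\tau_j\le2\log(Z_j/Z_{j-1})$. Thus $1/a_j\le4Z_k^{-1}\log(Z_j/Z_{j-1})$.
Summing over $j$ and writing $s=\log(Z_k/Z_n)\ge0$, we obtain
$Z_n\p_n^2\le e^{-s}(1+4s)^2E_k\le CE$.
\end{proof}

\begin{lemma}\label{lezer}
If $x$ lies in the convex hull of the zeros of $\p_n$, then $x\in I_n$ and
$\kappa_n<3$.
\end{lemma}

\begin{proof}
By reflection we may assume that $A_n\le B_n$, so that $B_n\ge a_n$. The
zeros are the eigenvalues of the $n\times n$ Jacobi matrix $\mathsf J$, so
$x-\mathsf J$ is not positive definite. Hence there is a nonzero real vector
$(u_0,\dots,u_{n-1})$ such that, with $u_n=0$,
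$$
0<\mathcal D:=\sum_{j=1}^na_j(\nabla u_j)^2\le
\sum_{j=0}^{n-1}(A_j+A_{j+1})u_j^2 .
$$
The positive coefficients on the right are the last $K$ ones, for some
$1\le K\le n$. In particular $A_n>0$, so $x\in I_n$. By concavity,
$(2K-1)\nabla A_n<2A_n$. By (\ref{lin}), $\nabla B_n/B_n\le2/n$. Thus
$\tau_n\le2/K$.

The Cauchy--Schwarz inequality and (\ref{lin}) give
$$
\sum_{j=n-K}^{n-1}u_j^2\le
\frac{n\mathcal D}{a_n}\sum_{j=n-K}^{n-1}\sum_{i=j+1}^n\frac1i
=\frac{n\mathcal D}{a_n}\sum_{i=n-K+1}^n\frac{i-n+K}{i}
\le\frac{K^2\mathcal D}{a_n} .
$$
Therefore $a_n\le2K^2A_n$, and
$\kappa_n\le\tau_n\sqrt{a_n/A_n}\le2\sqrt2$.
\end{proof}

The last lemma also applies outside $I_n$.

\begin{lemma}\label{letr}
If $n\ge1$, $x\in I$ and $A_n\le a_n/2$, then $\p_nJ_n\le CE$.
\end{lemma}

\begin{proof}
We may assume that $\p_nJ_n>0$ and, changing the sign of the whole solution,
that $\p_n,J_n>0$. Note that $B_j>0$ for $j\ge n$. Let $j_0\ge n$ be the
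least index with $A_{j_0}>0$. For $n<j<j_0$, induction with (\ref{flux}) and
(\ref{mid}) shows that $\p_j>0$ and $J_j\ge J_{j-1}$. So
$J_n^2\le Z_{j_0}E_{j_0}$ by (\ref{tur}).

Let $k$ be the least index greater than $n$ for which $J_k\le0$ or
$A_k>a_k/2$. Then $k\ge j_0$, so $J_n^2\le Z_kE_k$ by (\ref{mono}). By
(\ref{mid}) and (\ref{tur}), $\p_n\le\p_{k-1}\le\sqrt{E_k/Z_k}$. Hence
$\p_nJ_n\le E_k$. If there is no such index, the same argument applies to
every large $k$, and we let $k\to\infty$.

It remains to check that $E_k\le CE$. If $A_k\le a_k/2$, then
$\theta_k\le\pi/3$ and $J_k\le0$. So $\pi/2\le\phi_k<5\pi/6$ by (\ref{rot}),
whence $E_k\le4Z_k\p_k^2\le CE$ by Lemma \ref{leup}. If $A_k>a_k/2$, we use
$B_k\ge B_{k-1}\ge\frac32a_{k-1}\ge\frac34a_k$. Then
$\sin^2\theta_k\ge\frac38$, and the claim follows from (\ref{kap}) and
Lemma \ref{lewkb}.
\end{proof}

\section{Proof of Theorems \ref{thsym}--\ref{thglob}}

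\begin{proof}[Proof of Theorem \ref{thsym}]
Keep $a_1$, and replace $\log(a_{j+1}/a_j)$ by
$\max\{\log(a_{j+1}/a_j)-\epsilon j,\,0\}$. The hypotheses are preserved,
and the new coefficients are eventually constant. For them (\ref{eqsym})
follows from Lemma \ref{leson} and (\ref{dens}). Let $\mu$ be a weak limit of
the corresponding measures as $\epsilon\to0$. For every $n$, the measure
$\p_n^2\,d\mu$ is dominated on $I_n$ by the right-hand side of (\ref{eqsym})
times $dx$. Since $\p_n$ and $\p_{n+1}$ have no common zero, $\mu$ is
absolutely continuous on each $I_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{than}]
The function $a=(\delta_1-\delta_{-1})/4$ has positive real part. So
$a_j=O(j)$ by Harnack's inequality, and $\mu$ is unique. The function
$$
\varphi_\epsilon(\zeta)=n+\hf+\epsilon+(1-t)/\epsilon,
\qquad t=e^{-\epsilon\zeta},
$$
maps a neighbourhood of the disc $|t|\le1$ into $\Re z>n+\hf$. It tends to
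$n+\hf+\zeta$ as $\epsilon\to0$. For $j>n$ replace $\delta_{\pm1}(j)$ by
$\delta_{\pm1}(\varphi_\epsilon(j-n-\hf))$. This does not change $\p_n$. The
new coefficients converge exponentially fast as $j\to\infty$, and their
limiting interval contains $(\gamma_{-1},\gamma_1)$.

For $x\in(\gamma_{-1},\gamma_1)$, Lemma \ref{lean} applies with
$2A_*=\gamma_1-x$ and $2B_*=x-\gamma_{-1}$. Together with (\ref{dens}) it
gives (\ref{eqan}) for the modified recurrence. As an inequality between
measures, (\ref{eqan}) survives the weak limit $\epsilon\to0$. The hypotheses
also hold with $n+1$ in place of $n$, so absolute continuity follows as
before.

Finally, a function $F$ with a completely monotone derivative satisfies
$F'(z)=\int_{[0,\infty)}e^{-sz}\,d\nu(s)$ with $\nu\ge0$. Hence
$$
\Re F(u+iy)-F(u)=\int_{(0,\infty)}e^{-su}\,\frac{1-\cos sy}{s}\,d\nu(s)\ge0,
$$
and $\Re F(z)\ge F(n+\hf)$ for $\Re z>n+\hf$. This proves the last
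assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thconc}]
The measure is unique by (\ref{lin}). Replace $a_j,b_j$ by $a_N,b_N$ for
$j\ge N$. By (\ref{dens}), the new measure has density $1/(\pi E_N)$ on
$I_N$. Letting $N\to\infty$ and using Lemma \ref{lewkb}, we find
$d\mu=dx/(\pi E)$ on $I$.

By Lemma \ref{lezer} all zeros lie in $I$, so $\mu$ is supported on its
closure. At a finite right endpoint all $A_j\le0$, and $J_0=-A_0\ge0$.
Induction with (\ref{flux}) and (\ref{mid}) then gives $J_j\ge0$ and
$\p_j\ge1$. So $\sum\p_j^2=\infty$, and there is no atom. The left endpoint
is handled by reflection.

We now have
$$
M_n=\frac{2Z_n\p_n^2}{\pi E}=\frac2\pi\,\frac{E_n}{E}\,\sin^2\phi_n .
$$
Lemma \ref{leup} gives $M_n\le C$. This, with Lemma \ref{lewkb} when
$\kappa_n\le1$, gives $M_n\le2/\pi+C\kappa_n$. So (\ref{equp}) follows from
(\ref{kap}).

At a zero of $\p_n$ we have $J_n=-a_n\p_{n-1}$. By interlacing, $J_n$
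vanishes somewhere between any two consecutive zeros. At such a point
$\sin^2\phi_n=1$ and $\kappa_n<3$, so $M_n\ge\frac2\pi e^{-C\kappa_n}$. This
proves (\ref{eqlow}). Any fixed compact subinterval of $I$ of positive length
contains two zeros of $\p_n$ for all large $n$, and $\kappa_n\to0$ uniformly
on it. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thglob}]
Put $d=d_n=\min\{\nabla A_n,\nabla B_n\}$ and $\ell=(a_n/d)^{1/3}$. Then
$1\le\ell\le n$, by (\ref{lin}) and the hypothesis. We must show that
$d\ell^2\p_n^2\le CE$ on $I$. By reflection assume that $A_n\le B_n$. Let
$\epsilon\le\hf$ be a small absolute constant, to be fixed below.

If $A_n\ge\epsilon d\ell$, then
$Z_n\ge\sqrt{\epsilon d\ell a_n}=\sqrt\epsilon\,d\ell^2$, and Lemma
\ref{leup} applies.

Now let $A_n<\epsilon d\ell$, so that $A_n\le a_n/2$. Summing the increments
of $\p_jJ_j$ gives
\begin{equation}\label{green}
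\p_nJ_n=\mathcal D-\sum_{j=0}^nA_j(\p_j^2+\p_{j-1}^2),\qquad
\mathcal D=\sum_{j=1}^na_j(\nabla\p_j)^2 .
\end{equation}
Put $L=\lceil\ell/2\rceil\le\ell$ and
$$
X=d\sum_{i=0}^Li\,\p_{n-i}^2,\qquad Y=d\ell\sum_{i=0}^L\p_{n-i}^2 .
$$
By (\ref{lin}), $a_j\ge a_n/2$ for $j>n-L$. Hence
$(\p_{n-i}-\p_n)^2\le2\ell\mathcal D/a_n$ for $0\le i\le L$. As
$d\ell^3=a_n$, this gives first $d\ell^2\p_n^2\le C(X+\mathcal D)$, and then
$Y\le C(X+\mathcal D)$.

By concavity $-A_{n-i}\ge d(i-\epsilon\ell)$, which is nonnegative for
$i\ge L$. So (\ref{green}) yields, for $\epsilon$ small enough,
$$
\p_nJ_n\ge\mathcal D+X-2\epsilon Y\ge\hf(\mathcal D+X)\ge d\ell^2\p_n^2/C .
$$
Lemma \ref{letr} completes the proof.
\end{proof}

\begin{remark}\label{remopt}
Let $b_j=0$. If $a_1=a_2=a_3=1$ and $a_j=K>1$ for $j\ge4$, then at $x=0$ we
have $\p_2^2=1$ and $E=1/K$. So $M_2(0)=2K/\pi$, and monotonicity alone gives
no absolute bound.

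Next take the concave sequence $a_j=1+\epsilon\min\{j,7\}$, $j\ge1$, and
$x=\sqrt3$. For $2\le j\le6$ we have $\phi_j=(j+1)\pi/6+O(\epsilon)$ and
$g_j=2\epsilon+O(\epsilon^2)$, while $g_j=0$ for $j\ge7$. By (\ref{step}),
$\log(E/E_2)=-2\epsilon+O(\epsilon^2)$. Hence
$M_2(\sqrt3)=\frac2\pi(1+2\epsilon+O(\epsilon^2))$, which exceeds $2/\pi$ for
small $\epsilon>0$.
\end{remark}

\begin{remark}\label{remjac}
The proof of Theorem \ref{than} allows a factor $\omega_j=e(j)+e(j+1)$ on the
left of (\ref{rec}), where $e$ is a nondecreasing linear function, positive
on $(0,\infty)$. The orthonormal polynomials are then $\sqrt{\omega_j}$ times
a solution. One puts $c_j=xe(j)-b_j$ and composes $e$ with
$\varphi_\epsilon$ as well. The conclusion becomes
$\pi\sqrt{A_*B_*}\;\W\p_n^2\le\omega_n$.

This shows how the setting of \cite{kras} fits in. Let $\alpha,\beta\ge0$,
$\sigma=\alpha+\beta$, $\eta=\alpha-\beta$ and $u=2z+\sigma$. The Jacobi
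recurrence has $e=u/2$, $b=-\eta\sigma/(2u)$ and
\begin{align*}
2a&=\frac{\sqrt{(u^2-\sigma^2)(u^2-\eta^2)}}u\\
&=u-\frac{|\eta|\sigma}u-\frac1\pi\int_{|\eta|<|t|<\sigma}
\frac{\sqrt{(\sigma^2-t^2)(t^2-\eta^2)}}{|t|}\,\frac{dt}{u-t},
\end{align*}
the last equality being Cauchy's formula. So for $|x|<1$ the functions
$a\pm(b-xe)$ have completely monotone derivatives, and their values at
$z=n+\hf$ serve as $A_*$ and $B_*$. With $r=\omega_n=2n+\sigma+1$,
$q=\eta/r$ and $s=\sigma/r$, we get
$$
4A_*B_*=r^2(1-q^2-s^2-2qsx-x^2).
$$
The last factor is exactly Krasikov's $(x-\delta_{-1})(\delta_1-x)$, and we
recover his inequality (\ref{plateau}), with $K=2/\pi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ag} A.I. Aptekarev, J.S. Geronimo, Measures for orthogonal
polynomials with unbounded recurrence coefficients, J. Approx. Theory 207
(2016), 339--347.

\bibitem{baili} Q.-F. Bai, Y.-T. Li, The Erd\'elyi--Magnus--Nevai and
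Krasikov conjectures for Jacobi polynomials, arXiv:2608.30304.

\bibitem{dn} J. Dombrowski, P. Nevai, Orthogonal polynomials, measures and
recurrence relations, SIAM J. Math. Anal. 17 (1986), 752--759.

\bibitem{emn} T. Erd\'elyi, A.P. Magnus, P. Nevai, Generalized Jacobi
weights, Christoffel functions, and Jacobi polynomials, SIAM J. Math. Anal.
25 (1994), 602--614.

\bibitem{gbv} J.S. Geronimo, O. Bruno, W. Van Assche, WKB and turning point
theory for second-order difference equations, Oper. Theory Adv. Appl. 154
(2004), 101--138.

\bibitem{hs} U. Haagerup, H. Schlichtkrull, Inequalities for Jacobi
polynomials, Ramanujan J. 33 (2014), 227--246.

\bibitem{hartman} P. Hartman, On differential equations and the function
$J_\mu^2+Y_\mu^2$, Amer. J. Math. 83 (1961), 154--188.

\bibitem{kras} I. Krasikov, An upper bound on Jacobi polynomials, J. Approx.
Theory 149 (2007), 116--130.

\bibitem{kls} Y. Kreimer, Y. Last, B. Simon, Monotone Jacobi parameters and
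non-Szeg\H{o} weights, J. Approx. Theory 157 (2009), 144--171.

\bibitem{levlub} A.L. Levin, D.S. Lubinsky, Orthogonal Polynomials for
Exponential Weights, Springer, New York, 2001.

\bibitem{lorch} L. Lorch, Alternative proof of a sharpened form of
Bernstein's inequality for Legendre polynomials, Applicable Anal. 14 (1983),
237--240.

\bibitem{mn} A. M\'at\'e, P. Nevai, Orthogonal polynomials and absolutely
continuous measures, in: Approximation Theory IV, Academic Press, New York,
1983, 611--617.

\bibitem{mnt} A. M\'at\'e, P. Nevai, V. Totik, Asymptotics for orthogonal
polynomials defined by a recurrence relation, Constr. Approx. 1 (1985),
231--248.

\bibitem{st} G. \'Swiderski, B. Trojan, Asymptotics of orthogonal polynomials
with slowly oscillating recurrence coefficients, J. Funct. Anal. 278 (2020),
108326.

\bibitem{szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math.
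Soc., Providence, 1975.

\bibitem{tf} L.A. Takhtajan, L.D. Faddeev, The spectral theory of a
functional-difference operator in conformal field theory, Izv. Math. 79
(2015), 388--410.

\bibitem{ww} Z. Wang, R. Wong, Asymptotic expansions for second-order linear
difference equations with a turning point, Numer. Math. 94 (2003), 147--194.

\bibitem{watson} G.N. Watson, A Treatise on the Theory of Bessel Functions,
2nd ed., Cambridge Univ. Press, 1944.

\bibitem{zyg} A. Zygmund, Trigonometric Series, Vol. I, 2nd ed., Cambridge
Univ. Press, 1959.

\end{thebibliography}
\end{document}
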